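\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\rH}{\mathrm H}
\newcommand{\bt}{\mathbf t}
\newcommand{\ve}{\varepsilon}

\title[Navier--Stokes equations with surface tension]{A short proof of existence and uniqueness for the 2-dimensional Navier--Stokes equations with surface tension and $H^1$ initial velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cheng, Lin and Su on the planar free boundary Navier--Stokes equations with $H^1$ initial velocity and $H^2$ initial boundary, including uniqueness. Subtracting an explicit flow, built from one harmonic function, reduces the problem to a Stokes system without surface tension and a scalar equation on the boundary.
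\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{The equations}
A planar drop $\Omega(t)$ of incompressible fluid with unit viscosity, velocity $u$ and pressure $\pi$ obeys
\begin{subequations}\label{NS}
\begin{alignat}{2}
u_t+(u\cdot\nabla)u+\nabla\pi&=\Delta u,\quad \dv u=0\qquad&&\text{in }\Omega(t),\\
(\Def u-\pi I)n&=\sigma\rH n&&\text{on }\partial\Omega(t),\\
u(0)&=u_0&&\text{in }\Omega=\Omega(0),
\end{alignat}
\end{subequations}
and its boundary moves with normal speed $u\cdot n$. Here $\Def u=\nabla u+\nabla u^\top$, $n$ is the exterior unit normal, $\rH$ is the curvature (negative for a disk), and $\sigma>0$ is constant.

\subsection{Some prior results}
Classical treatments of viscous capillary free boundaries, such as \cite{Al,Be,CS} and the two-phase $L^p$ theory of \cite{KPW}, use initial velocities so regular that the tangential stress must satisfy a compatibility condition. Cheng, Lin and Su \cite{CLS} reached $u_0\in H^1$, where this condition disappears. They mollify the geometry, add a boundary viscosity, penalize the divergence, and prove a regularity theorem for the resulting variable coefficient system. They then derive estimates uniform in the regularization, continue the approximate solutions in time, and pass to the limit. Uniqueness is part of their statement, but their argument ends with existence.

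We prove the whole statement without regularizing the nonlinear problem. The only result on fluid equations that we quote is the $H^2$ regularity of the stationary, constant coefficient Stokes system in a fixed smooth domain.

Several ideas are borrowed. The coordinates, the smallness condition in $H^{1.7}$ and the use of Tychonoff's theorem follow \cite{CLS}. Without inertia, capillary flow is known to be a parabolic equation of order one for the boundary \cite{GP,MP}, and Solonnikov \cite{So} compared \eqref{NS} with that model at small Reynolds number. The closest precedent for our splitting is the work of Tong and Wei \cite{TW} on an elastic string in the whole plane. They separate the stationary Stokes field from the velocity and obtain a fractional heat equation for the string. Our formula \eqref{defW} adapts the classical Papkovich--Neuber solution in a half-plane to a curved boundary. A transport term is kept in the linearized kinematic condition, as in \cite{KPW}. Proving $L^2$ maximal regularity by Plancherel's theorem goes back to \cite{dS}. Comparing two solutions at the energy level after correcting their difference is also a known device; see, for example, \cite{FH}.

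\subsection{The difficulties}
Let $h$ be the height of the free boundary over a smooth curve. Two terms of top order are not small. The first is the capillary stress $\sigma h''$. We write down a velocity $Wh$ and a pressure $Ph$ that carry this stress, up to lower order errors. The boundary value of $Wh$ is normal and equals $-\frac\sigma2\Lambda h$, where $\Lambda$ is the square root of $-\partial_s^2$. Subtracting this flow moves surface tension out of the stress condition and turns it into a diffusion of $h$.

The second is the transport of $h$ by the tangential velocity, which need not be bounded. After the subtraction, this term belongs to a scalar equation on a curve, where one integration by parts controls it.

\subsection{Outlines}
Section \ref{sec:ALE} carries out the subtraction. Section \ref{sec:prelim} collects the linear estimates, two of which are proved in the appendices. The theorem is stated in Section \ref{sec:main}. Existence is proved in Section \ref{sec:exist} and uniqueness in Section \ref{sec:unique}.

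\section{The ALE formulation}\label{sec:ALE}

\subsection{The map $\psi$ and the geometric quantities}
Let $O\subset\R^2$ be a bounded smooth domain with boundary $\Gamma$, exterior unit normal $N$ and unit tangent $\tau$. A prime denotes the arclength derivative $\partial_s$, and $b$ is defined by $N'=b\tau$. On each component of $\Gamma$ we use Fourier series in $s$, with frequency $\xi$; thus $\Lambda$ is the multiplier $|\xi|$. Let $\cE$ denote harmonic extension from $\Gamma$ to $O$. For a height function $h$, put
\[
\psi=\mathrm{id}+\cE(hN),\qquad F=\nabla\psi,\qquad A=F^{-1},\qquad J=\det F,\qquad a=JA,
\]
and $\Omega(t)=\psi(O,t)$. Our convention is $(\nabla v)^i_j=\partial_jv^i$, and the divergence of a matrix is taken row by row. In two dimensions $a$ is linear in $F$. On $\Gamma$,
\[
\psi'=(1+bh)\tau+h'N,\qquad a^\top N=(1+bh)N-h'\tau=|\psi'|\,n\circ\psi .
\]
With the unit tangent $\bt=\psi'/|\psi'|$, the curvature, pulled back to $\Gamma$, satisfies
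\begin{equation}\label{curv}
\rH=\frac{(1+bh)h''-b\big((1+bh)^2+2h'^2\big)-b'hh'}{\big((1+bh)^2+h'^2\big)^{3/2}},
\qquad \rH\,a^\top N=\bt'.
\end{equation}

\subsection{The equations in ALE coordinates}
Write
\begin{gather*}
\Def_Av=\nabla v\,A+(\nabla v\,A)^\top,\qquad S_A(v,q)=\Def_Av-qI,\\
(\dv_AS)^i=A^k_\ell\,\partial_kS^{i\ell},
\end{gather*}
and omit the subscript when $A=I$. The Piola identity $\partial_ka^k_\ell=0$ gives $J\dv_AS=\dv(Sa^\top)$ and $\dv(av)=\tr(a\nabla v)$. For $v=u\circ\psi$ and $q=\pi\circ\psi$, problem \eqref{NS} takes the arbitrary Lagrangian--Eulerian (ALE) form
\begin{subequations}\label{ALE}
\begin{alignat}{2}
v_t+\nabla v\,A(v-\psi_t)&=\dv_AS_A(v,q)\qquad&&\text{in }O,\label{ALEa}\\
\dv(av)&=0&&\text{in }O,\label{ALEb}\\
S_A(v,q)a^\top N&=\sigma\rH\,a^\top N&&\text{on }\Gamma,\label{ALEc}\\
h_t+\alpha h'&=v\cdot N,\quad \alpha=\frac{v\cdot\tau}{1+bh},\qquad&&\text{on }\Gamma,\label{ALEd}
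\end{alignat}
\end{subequations}
with $h(0)=h_0$ and $v(0)=v_0:=u_0\circ\psi(0)$. This is the system of \cite[Section 2.4]{CLS}. In particular, \eqref{ALEd} is the condition $(\psi_t-v)\cdot a^\top N=0$ divided by $1+bh$.

\subsection{A modification of the ALE formulation}
Fix $\rho\in C^\infty(\overline O)$ equal near $\Gamma$ to $-\operatorname{dist}(\cdot,\Gamma)$. Then $\rho=0$, $\nabla\rho=N$ and $\nabla^2\rho\,N=0$ on $\Gamma$. Define time-independent linear operators $W$ and $P$ by
\begin{equation}\label{defW}
Wh=\tfrac12(\rho\nabla\phi-\phi\nabla\rho),\qquad Ph=\nabla\rho\cdot\nabla\phi,
\qquad\text{where }\phi=\sigma\cE\Lambda h .
\end{equation}
Since $\Delta\phi=0$, differentiation gives
\begin{equation}\label{Wid}
\begin{gathered}
\Def Wh=\rho\nabla^2\phi-\phi\nabla^2\rho,\qquad \dv Wh=-\tfrac12\phi\Delta\rho,\\
\dv S(Wh,Ph)=-2\nabla^2\rho\,\nabla\phi-\phi\nabla\Delta\rho .
\end{gathered}
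\end{equation}
Consequently
\begin{equation}\label{Wbd}
Wh=-\tfrac\sigma2(\Lambda h)N,\qquad S(Wh,Ph)N=-(Ph)N\qquad\text{on }\Gamma .
\end{equation}

Introduce new unknowns $(z,p)$ by
\begin{equation}\label{split}
v=z+Wh,\qquad q=p+Ph,\qquad z_0=v_0-Wh_0 .
\end{equation}
Multiply \eqref{ALEc} by $J^{-1}F^\top$ and use \eqref{Wbd}. Then \eqref{ALE} is equivalent to the Stokes system
\begin{equation}\label{stokes}
\begin{gathered}
z_t+z-\dv S(z,p)=f,\quad \dv z=\dv r\quad\text{in }O,\\
S(z,p)N=GN+\gamma N\quad\text{on }\Gamma,\qquad z(0)=z_0,
\end{gathered}
\end{equation}
together with the scalar equation
\begin{equation}\label{drift}
h_t+\alpha h'+\tfrac\sigma2\Lambda h=g\quad\text{on }\Gamma,\qquad h(0)=h_0,
\end{equation}
where $g=z\cdot N$ and
\begin{equation}\label{data}
\begin{aligned}
f&=z-Wh_t+\dv S(Wh,Ph)\\
&\quad+\big[\dv_AS_A(v,q)-\dv S(v,q)\big]-\nabla v\,A(v-\psi_t),\\
r&=\Pi\big((I-a)v-Wh\big),\qquad G=\Def v-F^\top(\Def_Av)A^\top,\\
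\gamma&=\sigma\rH+Ph,\qquad \alpha=z\cdot\tau/(1+bh).
\end{aligned}
\end{equation}
Here $\Pi U=\nabla\Delta_D^{-1}\dv U$, with $\Delta_D$ the Dirichlet Laplacian, so that $\dv\Pi U=\dv U$.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection{The energy spaces}
We write $\|\cdot\|_s$ for the norm of $H^s(O)$, and $|\cdot|_s$ for the norm of $H^s(\Gamma)$ with Fourier weight $(1+\xi^2)^{s/2}$. We abbreviate $L^p(0,T;H^s)$ to $L^pH^s$, and always take $T\le1$. The constants $C,c>0$ depend only on $O$ and $\sigma$; any further dependence is shown by a subscript. The spaces of \cite{CLS}, with their natural norms, are
\begin{gather*}
\cV(T)=\{v\in L^2H^2(O):v_t\in L^2L^2(O)\},\qquad \cQ(T)=L^2H^1(O),\\
\cH(T)=\{h\in L^2H^{5/2}(\Gamma):h_t\in L^2H^{1.4}(\Gamma)\}.
\end{gather*}
Recall that $\cV(T)\subset C([0,T];H^1)$ and $\cH(T)\subset C([0,T];H^{1.95})$. To keep constants independent of $T$ we use
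\begin{gather*}
\|v\|_X=\|v\|_{\cV(T)}+\|v\|_{L^\infty H^1},\qquad
\|h\|_Y=\|h\|_{L^\infty H^2}+\|h\|_{L^2H^{5/2}},\\
[h]=\|h\|_{L^\infty H^{1.7}}+\|h_t\|_{L^2H^1}.
\end{gather*}
By interpolation, $\|v\|_{L^4H^{3/2}}\le C\|v\|_X$.

\subsection{Standard facts}
We use freely Korn's inequality and the usual embedding, trace and interpolation inequalities. We also use the following estimates for the Laplacian (see \cite{LM}) and for products:
\begin{gather}
\|\cE g\|_{s+1/2}\le C|g|_s\quad(-\tfrac12\le s\le\tfrac52),\qquad
\|\Pi U\|_{j+1}\le C\|\dv U\|_j\quad(j=0,1),\label{ell}\\
\begin{gathered}
|fg|_s\le C|f|_{s'}|g|_s\quad(0\le s\le s',\ 0.7\le s'\le 2),\\
\|Bg\|_j\le C\|B\|_{W^{1,5/2}}\|g\|_j\quad(j=0,1).
\end{gathered}\label{prod}
\end{gather}
The operator $\Pi$ is bounded on $L^2(O)$ and, by the Calder\'on--Zygmund estimate, on $L^{4/3}(O)$.

Suppose that $|h|_{1.7}\le\ve$, where from now on $\ve\le1$ is below a threshold depending only on $O$. Since $H^{1.2}(O)\subset W^{1,5/2}(O)\subset C(\overline O)$, the map $\psi$ is $C^1$-close to the identity and is a diffeomorphism onto its image. If $B$ is a fixed smooth function of $F$ that vanishes at $F=I$, then the chain rule, \eqref{ell} and $H^{1/2}(O)\subset L^4(O)$ give
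\begin{equation}\label{small}
\|B\|_{W^{1,5/2}}\le C\ve,\qquad \|B_t\|_{L^4}\le C|h_t|_1 .
\end{equation}
On $\Gamma$, the composition estimate in the algebra $H^{0.7}$ gives, for a fixed smooth function $\beta$,
\begin{equation}\label{comp}
|\beta(\cdot,h,h')-\beta(\cdot,0,0)|_{0.7}\le C\ve .
\end{equation}

\subsection{The key estimate}
\begin{lemma}\label{lem:W}
For $h\in H^{5/2}(\Gamma)$, the identities \eqref{Wid} and \eqref{Wbd} hold, and
\begin{gather}
\|Wh\|_j+\|\dv Wh\|_j\le C|h|_{j+1/2}\quad(j=0,1,2),\label{W1}\\
\|Ph\|_j\le C|h|_{j+3/2}\quad(j=0,1),\label{W2}\\
\|\dv S(Wh,Ph)\|_0+|Ph+\sigma h''|_{1/2}\le C|h|_{3/2}.\label{W3}
\end{gather}
\end{lemma}

\begin{proof}
By density we may take $h$ smooth. If $\zeta$ is harmonic, testing $\Delta\zeta=0$ with $\rho^2\zeta$ gives $\|\rho\nabla\zeta\|_0\le C\|\zeta\|_0$. Applied to $\phi$ and its derivatives, this yields $\|Wh\|_j\le C\|\phi\|_j$. Since $\|\phi\|_j\le C|h|_{j+1/2}$, all the interior bounds follow from \eqref{defW} and \eqref{Wid}.

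Put $g=\Lambda h$. On $\Gamma$ we have $Ph+\sigma h''=\sigma(\partial_N\cE g-\Lambda g)$. In the coordinates $(s,\rho)$ of a thin collar of $\Gamma$, the Laplacian is $\partial_\rho^2+(1+b\rho)^{-2}\partial_s^2$ plus first order terms. Let $\zeta=\chi(\rho)e^{\rho\Lambda}g$, where $\chi$ is a cut-off to the collar that equals $1$ near $0$. As $(\partial_\rho^2+\partial_s^2)e^{\rho\Lambda}g=0$,
\[
\|\Delta\zeta\|_0^2\le C\sum_\xi|\hat g(\xi)|^2\int_{-1}^0(1+\xi^2+\rho^2\xi^4)e^{2\rho|\xi|}\,d\rho\le C|g|_{1/2}^2 .
\]
The function $\zeta-\cE g$ vanishes on $\Gamma$, so $\|\zeta-\cE g\|_2\le C|g|_{1/2}$. Since $\partial_N\zeta=\Lambda g$, the trace theorem completes the proof of \eqref{W3}.
\end{proof}

\subsection{The Stokes system}
Let $V=\{z\in H^1(O):\dv z=0\}$. By Korn's inequality,
$(z,\varphi)_V=(z,\varphi)+\frac12(\Def z,\Def\varphi)$
is an equivalent inner product on $V$; here $(\cdot,\cdot)$ is the product of $L^2(O)$. We quote the following classical result; see \cite{SS} or \cite[Section IV.7]{BF}.

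\begin{theorem}\label{thm:stat}
For $f\in L^2(O)$ and $g\in H^{1/2}(\Gamma)$, the problem
\[
z-\dv S(z,p)=f,\quad\dv z=0\quad\text{in }O,\qquad S(z,p)N=g\quad\text{on }\Gamma
\]
has a unique solution in $H^2\times H^1$, and $\|z\|_2+\|p\|_1\le C(\|f\|_0+|g|_{1/2})$.
\end{theorem}

The velocity is the only $z\in V$ with $(z,\varphi)_V=(f,\varphi)+(g,\varphi)_{L^2(\Gamma)}$ for all $\varphi\in V$. Thus the theorem also gives the regularity of weak solutions.

Let $\cG$ be the space of restrictions to $(0,T)$, with the quotient norm, of functions on $\R\times O$ for which the squared norm
\[
\int_\R\|G(t)\|_1^2\,dt+\iint_{\R^2}\frac{\|G(t)-G(t')\|_0^2}{|t-t'|^2}\,dt\,dt'
\]
is finite. The double integral is a constant multiple of $\int|\omega|\,\|\hat G(\omega)\|_0^2\,d\omega$, where $\hat G$ is the Fourier transform in time.

\begin{lemma}\label{lem:G}
If $v\in\cV(T)$, $B\in C([0,T];W^{1,5/2})$ and $B_t\in L^2L^4$, then
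\[
\|B\nabla v\|_\cG\le C\big(\|B\|_{L^\infty W^{1,5/2}}+\|B_t\|_{L^2L^4}\big)\|v\|_X .
\]
\end{lemma}

\begin{proof}
Extend $v$ to $\R^2$ in space by a Sobolev extension operator. Continue it by $e^{|t|(\Delta-1)}v(0)$ for $t<0$ and by $e^{(t-T)(\Delta-1)}v(T)$ for $t>T$. The result has norm at most $C\|v\|_X$ in $L^2(\R;H^2)\cap H^1(\R;L^2)$, so Plancherel's theorem proves the case $B=1$.

Continue a general $B$ by its values at $0$ and $T$. The single integral is bounded by \eqref{prod}. For the double integral, write the increment of $B\nabla v$ as
\[
B(t)\big(\nabla v(t)-\nabla v(t')\big)+\big(B(t)-B(t')\big)\nabla v(t').
\]
The first term is covered by the case $B=1$. For the second, Hardy's inequality gives
$\int_\R\|B(t)-B(t')\|_{L^4}^2|t-t'|^{-2}dt\le4\|B_t\|^2_{L^2L^4}$
for every $t'$, and $\int_\R\|\nabla v(t')\|_{L^4}^2dt'\le C\|v\|_X^2$.
\end{proof}

The next statement is deduced from Theorem \ref{thm:stat} in Appendix \ref{app:stokes}.

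\begin{lemma}\label{lem:stokes}
If $z_0-r(0)\in V$ and the right side below is finite, then the linear problem \eqref{stokes} has a unique solution in $\cV(T)\times\cQ(T)$, and
\[
\|z\|_X+\|p\|_{\cQ(T)}\le C\big(\|z_0\|_1+\|f\|_{L^2L^2}+\|r\|_X+\|G\|_\cG+\|\gamma\|_{L^2H^{1/2}}\big).
\]
\end{lemma}

\subsection{The scalar equation}
The following lemma is proved in Appendix \ref{app:drift}.

\begin{lemma}\label{lem:drift}
{\rm(1)} If $\alpha\in L^2H^1$ and $g\in L^2H^{1/2}$, then every solution of \eqref{drift} with $h\in L^2H^2$ and $h_t\in L^2H^1$ satisfies
\[
\tfrac{d}{dt}|h|_1^2+c|h|_{3/2}^2\le C|g|_{1/2}^2+C(1+|\alpha|_1^2)|h|_1^2 .
\]
In particular there is at most one such solution.

{\rm(2)} Suppose that $|h_0|_2\le L$, and that $\alpha$ and $g$ have norm at most $L$ in $L^2H^{3/2}\cap L^4H^1$. Then such a solution exists, and
\begin{align*}
\|h\|_Y&\le C\big(|h_0|_2+\|g\|_{L^2H^{3/2}}+|h_0|_{1.7}\|\alpha\|_{L^2H^{3/2}}\big)+C_LT^{1/5},\\
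[h]&\le|h_0|_{1.7}+C_LT^{1/5}.
\end{align*}
\end{lemma}

\section{Main Theorem}\label{sec:main}

\begin{theorem}[{\cite[Theorem 4.1]{CLS}}]\label{thm:main}
Let $O\subset\R^2$ be a bounded smooth domain and let $\sigma>0$. There are $\varsigma,C>0$, depending only on $O$ and $\sigma$, with the following property. Let $h_0\in H^2(\Gamma)$ satisfy $|h_0|_{1.7}<\varsigma$, let $\Omega=\psi(O,0)$, and let $u_0\in H^1(\Omega)$ be divergence free. Put
\[
m=1+\|u_0\|_{H^1(\Omega)}+|h_0|_2 .
\]
Then, for some $T>0$ depending only on $O$, $\sigma$ and $m$, system \eqref{ALE} has exactly one solution $(v,h,q)\in\cV(T)\times\cH(T)\times\cQ(T)$, and
\begin{equation}\label{mainest}
\|v\|_{\cV(T)}+\|q\|_{\cQ(T)}+\|h\|_{\cH(T)}\le Cm .
\end{equation}
\end{theorem}

\begin{remark}
The condition $\dv u_0=0$ is implicit in \cite{CLS}. It is forced by \eqref{ALEb} at $t=0$. Neither $\|u_0\|_{H^1}$ nor $|h_0|_2$ has to be small, and nothing is assumed about the initial stress.
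\end{remark}

\section{The construction of solutions}\label{sec:exist}

\subsection{The nonlinear terms}
Put $\ve=2\varsigma$ and let $M\ge m$. Note that $\|z_0\|_1\le Cm$. Let $C_T(M)$ be the set of triples $(z,p,h)$ such that
\[
z(0)=z_0,\qquad h(0)=h_0,\qquad \|z\|_X+\|p\|_{\cQ(T)}+\|h\|_Y\le M,\qquad [h]\le\ve .
\]
This is a bounded, closed and convex subset of the separable Hilbert space
\[
\cV(T)\times\cQ(T)\times\big(L^2H^{5/2}\cap H^1(0,T;H^1)\big),
\]
so it is compact and metrizable in the weak topology. For a triple in $C_T(M)$, define $(v,q)$ by \eqref{split} and $f,r,G,\gamma,\alpha$ by \eqref{data}. Then $h\in C([0,T];H^{1.7})$ by interpolation. Lemma \ref{lem:W} and \eqref{prod} give
\begin{equation}\label{vq}
\|v\|_X+\|q\|_{\cQ(T)}\le CM,\qquad |\alpha|_s\le C\|z\|_{s+1/2}\quad(\tfrac12\le s\le\tfrac32).
\end{equation}

\begin{lemma}\label{lem:data}
We have $z_0-r(0)\in V$ and
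\[
\|f\|_{L^2L^2}+\|r\|_X+\|G\|_\cG+\|\gamma\|_{L^2H^{1/2}}\le C\big(1+\ve M+T^{1/4}M^2\big).
\]
\end{lemma}

\begin{proof}
First, $\dv(z_0-r(0))=\dv(a(0)v_0)=0$, because $\dv u_0=0$.

\emph{The term $f$.} By Lemma \ref{lem:W}, its first three summands have norm at most $T^{1/2}M+C\ve$ in $L^2L^2$. The bracket equals $(\dv_A-\dv)S_A+\dv(S_A-S)$. By \eqref{prod} and \eqref{small}, its $L^2$ norm is at most $C\ve(\|v\|_2+\|q\|_1)$. Finally,
\[
\|\nabla v\,A(v-\psi_t)\|_0\le C\|v\|_1\|v-\psi_t\|_{L^\infty}\le CM\big(\|v\|_{3/2}+|h_t|_1\big),
\]
and the right side has norm at most $CM(T^{1/4}M+\ve)$ in $L^2(0,T)$.

\emph{The term $r$.} Put $U=(I-a)v-Wh$, so that $\dv U=\tr((I-a)\nabla v)-\dv Wh$. Then
\begin{align*}
\|\dv U\|_j&\le C\ve\|v\|_{j+1}+C|h|_{3/2}\qquad(j=0,1),\\
\|U_t\|_0&\le C\ve\|v_t\|_0+C|h_t|_1(\|v\|_{L^4}+1).
\end{align*}
Hence $\|r\|_X=\|\Pi U\|_X\le C\ve M$.

\emph{The term $G$.} Its entries are sums of products $B\,\partial_jv^i$ with $B$ as in \eqref{small}. Lemma \ref{lem:G} gives $\|G\|_\cG\le C\ve M$.

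\emph{The term $\gamma$.} By \eqref{curv}, $\rH-h''=\beta_1h''+\beta_0$, where the $\beta_i(\cdot,h,h')$ are smooth and $\beta_1(\cdot,0,0)=0$. Write $\gamma=\sigma(\rH-h'')+(Ph+\sigma h'')$. Then \eqref{prod}, \eqref{comp} and \eqref{W3} give $|\gamma|_{1/2}\le C\ve|h|_{5/2}+C$.
\end{proof}

\subsection{The fixed point}
With these data, let $(\tilde z,\tilde p)$ solve \eqref{stokes}. Then let $\tilde h$ solve \eqref{drift} with coefficient $\alpha$ and with $g=\tilde z\cdot N$. Define $\Phi(z,p,h)=(\tilde z,\tilde p,\tilde h)$. Lemmas \ref{lem:stokes} and \ref{lem:data} give
\[
\|\tilde z\|_X+\|\tilde p\|_{\cQ(T)}\le C\big(m+\ve M+T^{1/4}M^2\big).
\]
By this bound and \eqref{vq}, Lemma \ref{lem:drift}(2) applies with $L=CM^2$. Therefore
\[
\|\tilde z\|_X+\|\tilde p\|_{\cQ(T)}+\|\tilde h\|_Y\le C_1(m+\ve M)+C_MT^{1/5},
\qquad[\tilde h]<\varsigma+C_MT^{1/5},
\]
where $C_1\ge1$ depends only on $O$ and $\sigma$. After enlarging the constants, the same bounds hold for the triple $(z^*,0,h^*)$, where $z^*$ is the heat flow of an extension of $z_0$ to $\R^2$, and $h^*$ solves \eqref{drift} with $\alpha=g=0$.

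Choose $\varsigma$, then $M$, then $T$, so that
\[
4C_1\ve\le1,\qquad M=4C_1m,\qquad C_MT^{1/5}\le\varsigma,\qquad MT^{1/20}\le1 .
\]
Then $C_T(M)$ is not empty, $\Phi$ maps it into itself, and $[\tilde h]<\ve$.

To prove that $\Phi$ is weakly continuous, let $(z_n,p_n,h_n)\rightharpoonup(z,p,h)$ in $C_T(M)$. By the Aubin--Lions--Simon lemma \cite{Si}, $h_n\to h$ in $C([0,T];H^{1.7})$, while $z_n\to z$ and $v_n\to v$ in $L^2H^{3/2}$. Hence smooth functions of $F_n$ converge in $C([0,T];W^{1,5/2})$, smooth functions of $(h_n,h_n')$ converge uniformly, and $\alpha_n\to\alpha$ in $L^2H^1$. Each product in \eqref{data} thus has at most one factor that converges only weakly. So $f_n,r_n,G_n,\gamma_n$ converge to $f,r,G,\gamma$ as distributions. By Lemma \ref{lem:data}, they converge weakly in $L^2L^2$, $L^2H^2$, $L^2H^1$ and $L^2H^{1/2}$ respectively.

Consequently every weak limit point of $\Phi(z_n,p_n,h_n)$ solves the two linear problems that define $\Phi(z,p,h)$. Their solutions are unique, so $\Phi(z_n,p_n,h_n)\rightharpoonup\Phi(z,p,h)$.

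By the Schauder--Tychonoff theorem, $\Phi$ has a fixed point $(z,p,h)$. The corresponding $(v,h,q)$ solves \eqref{ALE}, and $[h]<\ve$.

\subsection{The estimate for $h_t$}
In view of \eqref{vq}, only the bound for $h_t=v\cdot N-\alpha h'$ is missing from \eqref{mainest}. The inequality $|fg|_{1.4}\le C(|f|_{1.4}\|g\|_{L^\infty}+\|f\|_{L^\infty}|g|_{1.4})$ and interpolation give
\[
|\alpha h'|_{1.4}\le C|\alpha|_{1.4}|h|_{1.7}+C|\alpha|_{0.6}|h|_{2.4}
\le C\|z\|_2+CM^{1.1}\|z\|_2^{0.1}|h|_{5/2}^{0.8}.
\]
By H\"older's inequality in time, $\|h_t\|_{L^2H^{1.4}}\le CM+CM^2T^{1/20}\le CM$. This proves existence and \eqref{mainest}.

\section{The uniqueness of the solution}\label{sec:unique}

\subsection{The corrected difference}
Let $(v_1,h_1,q_1)$ be the solution just constructed. Let $(v_2,h_2,q_2)$ be any solution in $\cV(T)\times\cH(T)\times\cQ(T)$ with the same data. Let $[0,t_0]$ be the largest interval on which $(v_1,h_1)=(v_2,h_2)$, and suppose that $t_0<T$. Since $[h_1]<\ve$, continuity gives an interval $[t_0,t_1]$ with $t_1>t_0$ on which $|h_i|_{1.7}\le\ve$ for $i=1,2$. We work on this interval.

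Write $\delta v=v_1-v_2$, and likewise for other quantities. Put
\[
k=\delta h,\qquad z=\delta v-Wk,\qquad U=(\delta a)v_2+a_1Wk,\qquad w=z+a_1^{-1}\Pi U .
\]
Since $a_1z+U=a_1v_1-a_2v_2$, we have
\begin{equation}\label{w}
\dv(a_1w)=0,\qquad \delta v=w+Wk-a_1^{-1}\Pi U .
\end{equation}
By \eqref{ell}--\eqref{small} and Lemma \ref{lem:W}, $w\in L^\infty H^1$ and $w_t\in L^2L^2$. This justifies the energy identity below. Set
\begin{gather*}
E=\|w\|_0+|k|_1,\qquad D=\|w\|_1+|k|_{3/2},\\
K=1+\sum_{i=1,2}\big(\|v_i\|_2+\|\partial_tv_i\|_0+\|q_i\|_1\big)\in L^2(t_0,t_1).
\end{gather*}
The constants $C'$, and those implied by $\lesssim$, may depend on the two solutions. The constants $C$ and $c$ still depend only on $O$ and $\sigma$.

Equation \eqref{ALEd} gives $|\partial_th_i|_{1/2}\le C\|v_i\|_1$. Together with \eqref{ell} and interpolation, this yields
\begin{equation}\label{basic}
\begin{gathered}
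\|v_i\|_1+\|\partial_t\psi_i\|_1\lesssim1,\qquad|\alpha_1|_1\lesssim K^{1/2},\\
\|\delta F\|_{L^4}\le CE,\qquad\|\delta F\|_{L^8}\le CD .
\end{gathered}
\end{equation}
Also $|\delta a|+|\delta A|+|\delta J|\le C|\delta F|$ pointwise. From
\[
\dv U=\tr(\delta a\,\nabla v_2)+\tr\big((a_1-I)\nabla Wk\big)+\dv Wk
\]
and \eqref{W1}, we obtain
\begin{equation}\label{PiU}
\|\Pi U\|_1\le C(\ve D+KE),\qquad\|\delta v\|_1\le C(D+KE).
\end{equation}

\subsection{The estimate for $k$}
By \eqref{ALEd} and \eqref{Wbd}, $k$ solves the equation in \eqref{drift} with coefficient $\alpha_1$ and right side
\[
g=z\cdot N-(\delta\alpha)h_2',\qquad
\delta\alpha=\frac{z\cdot\tau}{1+bh_1}-\frac{bk\,v_2\cdot\tau}{(1+bh_1)(1+bh_2)} .
\]
By \eqref{prod} and \eqref{PiU}, $|g|_{1/2}\le C(\|z\|_1+KE)\le C(\|w\|_1+\ve D+KE)$. Lemma \ref{lem:drift}(1) therefore gives
\begin{equation}\label{kest}
\tfrac d{dt}|k|_1^2+c|k|_{3/2}^2\le C\|w\|_1^2+C\ve D^2+C'K^2E^2 .
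\end{equation}
The equation for $k$ also gives
\begin{equation}\label{kt}
\|\delta\psi_t\|_1+\|Wk_t\|_0\le C|k_t|_{1/2}\lesssim K^{1/2}D+KE .
\end{equation}

\subsection{The estimate for $w$}
Put $\Sigma_i=S_{A_i}(v_i,q_i)a_i^\top$, so that $\Sigma_iN=\sigma\bt_i'$ by \eqref{curv}. Multiply \eqref{ALEa} for the $i$th solution by $J_i$, subtract, and test with $w$. The result is
\begin{equation}\label{energy}
\frac12\frac d{dt}\int_OJ_1|w|^2+\int_O\delta\Sigma:\nabla w-\sigma\int_\Gamma\delta\bt'\cdot w=-\int_OR\cdot w,
\end{equation}
where
\[
R=J_1\big(Wk-a_1^{-1}\Pi U\big)_t-\tfrac12(\partial_tJ_1)w+(\delta J)\partial_tv_2+\delta\big[\nabla v\,a(v-\psi_t)\big].
\]
We write $\approx$ for equality up to an error bounded by
\[
\mathcal R=C\ve D^2+C'\big(KED+K^{1/2}E^{1/2}D^{3/2}\big).
\]

\subsubsection{The inertial terms}
We claim that $\|R\|_{L^{4/3}}\lesssim K^{1/2}D+KE$. Expand
\begin{align*}
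U_t&=(\delta a)_tv_2+(\delta a)\partial_tv_2+(\partial_ta_1)Wk+a_1Wk_t,\\
\delta\big[\nabla v\,a(v-\psi_t)\big]&=\nabla\delta v\;a_1(v_1-\partial_t\psi_1)\\
&\quad+\nabla v_2\big[(\delta a)(v_1-\partial_t\psi_1)+a_2(\delta v-\delta\psi_t)\big].
\end{align*}
We bound each product in $L^{4/3}$ by placing one factor in $L^2$ and the other in $L^4$. Since $a$ is linear in $F$, \eqref{basic} gives
\begin{align*}
\|U_t\|_{L^{4/3}}+\|(\delta J)\partial_tv_2\|_{L^{4/3}}&\lesssim\|\delta\psi_t\|_1+KE+D+\|Wk_t\|_0,\\
\|(a_1^{-1})_t\Pi U\|_{L^{4/3}}+\|(\partial_tJ_1)w\|_{L^{4/3}}&\lesssim\|\Pi U\|_1+D,\\
\big\|\delta[\nabla v\,a(v-\psi_t)]\big\|_{L^{4/3}}&\lesssim\|\delta v\|_1+\|\delta F\|_{L^8}+\|\delta\psi_t\|_1 .
\end{align*}
The claim follows from \eqref{PiU}, \eqref{kt} and the boundedness of $\Pi$ on $L^{4/3}$. As $\|w\|_{L^4}\le CE^{1/2}D^{1/2}$ and $E\le D$, we conclude that $\int_OR\cdot w\approx0$.

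\subsubsection{The stress}
We have
\[
\delta\Sigma=(\Def_{A_1}\delta v)a_1^\top-(\delta q)a_1^\top+Z,\qquad |Z|\le C|\delta F|\,(|\nabla v_2|+|q_2|),
\]
so $\|Z\|_0\le CKE$. The term with $\delta q$ drops out of \eqref{energy}, because $a_1^\top:\nabla w=\dv(a_1w)=0$. By \eqref{small}, \eqref{w} and \eqref{PiU},
\[
\int_O\delta\Sigma:\nabla w\approx\frac12\|\Def w\|_0^2+\int_O\Def Wk:\nabla w .
\]
Now $|\dv w|\le C\ve|\nabla w|$ by \eqref{w}, and $\|Pk\|_0\le CD$. Integrating by parts and using \eqref{Wbd} and \eqref{W3}, we find
\[
\int_O\Def Wk:\nabla w\approx\int_OS(Wk,Pk):\nabla w\approx-\int_\Gamma(Pk)\,N\cdot w .
\]

\subsubsection{The surface tension}
The derivative of $y\mapsto y/|y|$ at $y=\tau$ is $N\otimes N$, and $\delta\psi'=k'N+bk\tau$. The mean value formula along $h_2+\theta k$, $0\le\theta\le1$, with \eqref{prod} and \eqref{comp}, gives $|\delta\bt-k'N|_{1/2}\le C\ve|k|_{3/2}$. By the duality of $H^{-1/2}(\Gamma)$ and $H^{1/2}(\Gamma)$, the two boundary terms therefore combine to
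\[
-\int_\Gamma\big((Pk)N+\sigma\delta\bt'\big)\cdot w\approx-\int_\Gamma\big((Pk+\sigma k'')N+\sigma bk'\tau\big)\cdot w\approx0 .
\]
The last step uses \eqref{W3} and the trace inequality $|w|_0\le CE^{1/2}D^{1/2}$.

\subsection{The conclusion}
Insert these three estimates in \eqref{energy}. By Korn's inequality and $\|w\|_0^2\le ED$,
\[
\frac d{dt}\int_OJ_1|w|^2+c\|w\|_1^2\le\mathcal R .
\]
Add $\mu$ times \eqref{kest}, with $\mu=\mu(O,\sigma)>0$ so small that the term $\mu C\|w\|_1^2$ is absorbed. The function $y=\int_OJ_1|w|^2+\mu|k|_1^2$ is comparable to $E^2$, and
\[
\frac{dy}{dt}+cD^2\le C\ve D^2+C'\big(K^2E^2+KED+K^{1/2}E^{1/2}D^{3/2}\big).
\]
Our last requirement on $\varsigma=\ve/2$ is that $C\ve\le c/2$ here; it involves only $O$ and $\sigma$. Young's inequality then gives $dy/dt\lesssim K^2y$. Since $K^2$ is integrable and $y(t_0)=0$, we get $k=0$ and $w=0$ on $[t_0,t_1]$. Then $U=0$, and $\delta v=0$ by \eqref{w}. This contradicts the choice of $t_0$.

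Hence $(v_1,h_1)=(v_2,h_2)$ on $[0,T]$. Finally, \eqref{ALEa} gives $\nabla\delta q=0$, and \eqref{ALEc} gives $\delta q=0$ on $\Gamma$. So $q_1=q_2$, and Theorem \ref{thm:main} is proved. \qed

\appendix

\section{Proof of Lemma \ref{lem:stokes}}\label{app:stokes}
Uniqueness follows by testing the homogeneous problem with $z$. For existence, pass to the unknowns $(z-r,\,p+\cE\gamma)$. This replaces $f$ by $f-r_t-r+\dv\Def r+\nabla\cE\gamma$ and $G$ by $G-\Def r$. By Lemma \ref{lem:G} with $B=1$, we may thus assume that $r=0$, $\gamma=0$ and $z_0\in V$.

Extend $f$ by zero to $t\in\R$, and extend $G$ with at most twice its norm. For each time frequency $\omega$, the Lax--Milgram theorem gives $\hat z$ in the complexification of $V$ such that
\[
i\omega(\hat z,\varphi)+(\hat z,\varphi)_V=(\hat f,\varphi)+(\hat GN,\varphi)_{L^2(\Gamma)}
=(\hat f+\dv\hat G,\varphi)+(\hat G,\nabla\varphi)
\]
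for all $\varphi$ in that space. Take $\varphi=\hat z$ and put $\lambda=1+|\omega|$. The real and imaginary parts give
\[
\lambda\|\hat z\|_0^2+\|\hat z\|_1^2\le C\big(\|\hat f\|_0+\|\hat G\|_1\big)\|\hat z\|_0+C\|\hat G\|_0\|\hat z\|_1 .
\]
By Young's inequality,
\[
\lambda\|\hat z\|_0\le C\big(\|\hat f\|_0+\|\hat G\|_1+\lambda^{1/2}\|\hat G\|_0\big).
\]
Theorem \ref{thm:stat}, with force $\hat f-i\omega\hat z$, supplies a pressure $\hat p$ and the same bound for $\|\hat z\|_2+\|\hat p\|_1$. By Plancherel's theorem we obtain a solution $(z^1,p^1)$ on the whole time axis. It satisfies the required estimate, because $L^2(\R;H^2)\cap H^1(\R;L^2)$ embeds in $C_b(\R;H^1)$.

It remains to correct the initial value by $\zeta=z_0-z^1(0)\in V$. Let $\mathcal A$ be the positive self-adjoint operator defined by the form $(\cdot,\cdot)_V$ in the $L^2$ closure of $V$, and let $z^2=e^{-t\mathcal A}\zeta$. The spectral theorem gives
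\[
\|z^2(t)\|_V\le\|\zeta\|_V,\qquad\int_0^\infty\|z^2_t\|_0^2\,dt=\tfrac12\|\zeta\|_V^2 .
\]
Theorem \ref{thm:stat}, with force $-z^2_t$ and zero boundary stress, supplies a pressure $p^2$ with $\|z^2\|_2+\|p^2\|_1\le C\|z^2_t\|_0$. The pair $(z^1+z^2,\,p^1+p^2)$ is the desired solution. \qed

\section{Proof of Lemma \ref{lem:drift}}\label{app:drift}
For smooth $h$, integration by parts gives
\begin{gather*}
\int_\Gamma\alpha h'h=-\frac12\int_\Gamma\alpha'h^2,\qquad
\int_\Gamma(\alpha h')'h'=\frac12\int_\Gamma\alpha'h'^2,\\
\langle(\alpha h')'',h''\rangle=\frac32\int_\Gamma\alpha'h''^2+\langle\alpha'',h'h''\rangle .
\end{gather*}
For any function $y$ we have $|\int_\Gamma\alpha'y^2|\le|\alpha|_1\|y\|_{L^4}^2\le C|\alpha|_1|y|_0|y|_{1/2}$. By \eqref{prod},
\[
|\langle\alpha'',h'h''\rangle|\le C|\alpha|_{3/2}|h|_{1.7}|h|_{5/2}.
\]
Moreover $(\Lambda h,h)_{H^j}\ge|h|_{j+1/2}^2-|h|_j^2$ and $|(g,h)_{H^j}|\le|g|_{j-1/2}|h|_{j+1/2}$.

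The first two identities extend by density to $h\in H^2$. Pairing \eqref{drift} with $h$ in $H^1$ and using Young's inequality proves the inequality in (1). Uniqueness follows by Gronwall's inequality.

For (2), project the equation and $h_0$ onto the frequencies $|\xi|\le n$. This is a linear system of ordinary differential equations, whose solution we again call $h$. Pairing with $h$ in $H^2$ gives
\begin{equation}\label{H2}
\tfrac d{dt}|h|_2^2+c|h|_{5/2}^2\le C\Big(|g|_{3/2}^2+|\alpha|_{3/2}^2|h|_{1.7}^2+(1+|\alpha|_1^2)|h|_2^2\Big).
\end{equation}
By Gronwall's inequality, $\|h\|_Y\le C_L$. The equation gives $|h_t|_1\le|g|_1+C(1+|\alpha|_1)|h|_2$, so $\|h_t\|_{L^4H^1}\le C_L$. Hence $\|h_t\|_{L^2H^1}\le C_LT^{1/4}$, and
\[
|h(t)-h(0)|_{1.7}\le|h(t)-h(0)|_1^{0.3}\,|h(t)-h(0)|_2^{0.7}\le C_LT^{9/40}\le C_LT^{1/5}.
\]
This is the bound for $[h]$. Insert it in \eqref{H2} and integrate, using $\int_0^T(1+|\alpha|_1^2)|h|_2^2\,dt\le C_LT^{1/2}$. This gives the bound for $\|h\|_Y$. Both bounds are uniform in $n$ and the equation is linear, so a weak limit as $n\to\infty$ is the required solution. \qed

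\end{document}
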